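\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\underline{1}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}

\title[Generic crystal frameworks in the plane]{The first-order rigidity of generic crystal frameworks in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the $\bZ^2$-periodic graphs, with any number of edge orbits, whose generic periodic placements in the plane are first-order rigid in the absence of boundary conditions. The conditions are counts on contractions of the quotient graph, involving lattice indices and the widths and areas of certain polygons, together with the exclusion of one exceptional family. This family is generated by graphs with at most four vertex orbits, which are recognised by determinants of order at most ten. For isostatic graphs we find the exact dimension of the flex space. It is a Maxwell count in which joints and bars are weighted by areas.
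\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be a crystal framework in the plane, that is, a doubly periodic bar-joint framework with finitely many orbits of joints and bars. Write $\F(\C)$ for the space of all its complex first-order flexes, with no periodicity or growth condition. The framework is \emph{first-order rigid} if this space consists of the rigid motions. Kastis and Power \cite{kas-pow} showed that this happens exactly when $\C$ is rigid in the flexible lattice sense and has no flex on which the translations act by a nontrivial character $\omega\in\bC_*^2$. Their criterion concerns a given placement. For a finite plane framework in generic position, Laman's theorem \cite{lam} decides rigidity from the graph alone. We consider the corresponding question for crystals: \emph{which periodic graphs are first-order rigid when placed generically subject to periodicity?}

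The known Laman theorems in this area either restrict the flexes or give up periodicity of the placement. Flexes with the given periodicity were treated by Ross \cite{ros} for a fixed lattice, and by Malestein and Theran \cite{mal-the-1} for the flexible lattice model of Borcea and Streinu \cite{bor-str}. \emph{Ultrarigidity} allows flexes which are periodic for any sublattice, and so involves the characters of finite order. It was characterised in \cite{mal-the-2} for graphs with the minimum number of edge orbits. Kitson and Power \cite{kit-pow} treated infinite graphs with fully generic placements, which are never periodic. The additional difficulty in our problem is that $\omega$ may depend on the placement, so that no test at a fixed character can detect the flex.

Theorem \ref{t:main} answers the question for all periodic graphs. A nontrivial flex is accounted for by a contraction of the quotient graph in which the number of constraints is matched by the number of unknowns, counting the $0$, $1$ or $2$ free parameters of $\omega$. The number of solutions is then an index, a width or an area. There is one further obstruction, which originates in graphs with at most four vertex orbits. We show that it occurs and we give a determinant test for it, but we do not list these small graphs.

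For an isostatic graph, Theorem \ref{t:dim} gives the dimension of the flex space. When this is finite it equals
\[
2\sum_v\area(\Delta_v)-\sum_e\area(\Delta_e),
\]
where the lattice polygons $\Delta_v,\Delta_e$ are read off from orientations of the quotient graph. Isolated modes in lattices with one excess constraint per cell appear as corner modes in the work of Saremi and Rocklin \cite{sar-roc}. In Section \ref{s:ultra} we use the formula to show that the ultrarigid placements of a generically ultrarigid graph need not contain a dense open set, a point left open in \cite{mal-the-2}.

We work throughout with parallel drawings, as in Whiteley \cite{whi} and \cite{mal-the-1}. The area formula is proved in Section \ref{s:count} by the toric method of Newton polygon theory (see \cite{ber}, and \cite{est}, \cite{kks} for matrix-valued and vector-valued versions). Our coefficients are not generic in the sense of that theory, and the main point is that sparsity still excludes solutions at infinity. Redundant bars are dealt with in Section \ref{s:stress}. There we transfer a stress from the placement to a flex by differentiation, in the spirit of Connelly \cite{con}, and show that it decomposes into small pieces.

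\section{Preliminaries}

\subsection{Periodic graphs and drawings}
Let $V$ be a set of $n$ \emph{vertices}. The \emph{joints} are the elements of $V\times\bZ^2$, a \emph{bar} is a pair of distinct joints, and an \emph{edge} is a translation orbit of bars. A \emph{periodic graph} $G=(V,E)$ has a finite set $E$ of edges, and we view it as a finite graph with gains in $\bZ^2$. A loop contributes $2$ to the degree of its vertex, and two loops are \emph{parallel} if their gains are. For a set $D$ of edges let $V(D)$ be its vertex set and $c(D)$ its number of components. The \emph{gain lattice} of $D$ is generated by the gains of its cycles. Write $g(D)$ for the rank of this lattice and put
\[
\rho(D)=|V(D)|-c(D)+g(D).
\]

A placement has the form $p(v,\gamma)=p(v)+L\gamma$. Until Section \ref{s:ultra} it is assumed \emph{generic}, meaning that the entries of $L$ and of the $p(v)$ are algebraically independent over $\bQ$. We write $\C=(G,p)$. For a function $f$ on the joints, $f_e$ is its increment along a chosen representative bar of $e$. The determinant of two plane vectors is written $a\wedge b$.

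A \emph{drawing} of $D$ is a $\bC^2$-valued function on the joints whose increment along every bar of $D$ is parallel to that of $p$. A quarter turn identifies $\F(\C)$ with the space of drawings of $E$, and the rigid motions with the \emph{trivial} drawings $tp+c$. A \emph{mode}, with \emph{phase} $\omega\in\bC_*^2\setminus\{\one\}$, is a nonzero drawing $q$ with $q(x+\gamma)=\omega^\gamma q(x)$ for all $x$ and $\gamma$. It is \emph{faithful} if $q_e\neq0$ for all $e\in E$.

Let $U$ be the space of scalar functions $f$ on the joints for which $f(x+\gamma)-f(x)$ is independent of $x$. The space $U_D=\{(f_e)_{e\in D}:f\in U\}$ has dimension $\rho(D)$. The \emph{row} of $e$ is the functional $f\mapsto p_e\wedge f_e$ on $U^2$. Write $\rk(D)$ for the rank of the rows of $D$. A linear dependence among rows is a \emph{stress}, and a minimal dependent set is a \emph{circuit}. The graph is \emph{periodically rigid} if $\rk(E)=2n+1$, that is, if its drawings in $U^2$ are trivial.

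\begin{thm}[{\cite[Theorem 3.2]{kas-pow}}]\label{t:kp}
$\C$ is first-order rigid if and only if it is periodically rigid and has no mode.
\end{thm}

\begin{thm}[\cite{mal-the-1}]\label{t:mt}
The rows of $D$ are independent if and only if $D$ is \emph{sparse}, that is, $|D'|\le 2\rho(D')-1$ for every nonempty $D'\subseteq D$.
\end{thm}

A sparse graph with $2n+1$ edges is \emph{isostatic}. A circuit $C$ has $2\rho(C)$ edges. Whenever $|C|=2\rho(C)$ and $d=(d_e)$ is a family of plane vectors, we have a square matrix
\[
M_C(d):U_C^2\to\bC^C,\qquad f\mapsto(d_e\wedge f_e)_{e\in C}.
\]
Let $s_e$ be the slope of $p_e$. Its differential is a nonzero multiple of the row of $e$, and so
\begin{equation}\label{e:trdeg}
\trdeg\bQ(s_e:e\in D)=\rk(D).
\end{equation}
Let $\rk_0(D)$ be the rank of the rows restricted to strictly periodic functions, and put $\lambda(D)=\rk(D)-\rk_0(D)$. This is the dimension of the part of the row space which vanishes on periodic functions, so it is nondecreasing in $D$. Since $\rk_0(D)\le2(|V(D)|-c(D))$, every circuit satisfies
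\begin{equation}\label{e:lambda}
\lambda(C)\ge 2g(C)-1 .
\end{equation}

\subsection{Contractions and moves}
A \emph{contraction} of $G$ is a triple $(A,F,\Lambda)$. Here $A\subseteq V$ is nonempty, $F\subseteq E$ is a set of edges with both ends in $A$, and $\Lambda$ is a subgroup of $\bZ^2$ containing the gain lattice of $F$. We require $F=\emptyset$ if $\Lambda=0$. Let $b$ be the number of components of the graph $(A,F)$, let $\kappa=2-\operatorname{rank}\Lambda$, and let $E(A)$ be the set of edges of $G$ with an end in $A$.

A function on the joints is \emph{compatible} if it is $\Lambda$-periodic, vanishes on the joints outside $A$, and has zero increment on every bar of $F$. After choosing a vertex in each component we may identify compatible functions with arbitrary functions on $\{1,\dots,b\}\times\bZ^2/\Lambda$. Each end in $A$ of a representative bar thus has a component and a \emph{position} $\alpha\in\bZ^2/\Lambda$. Ends outside $A$ are ignored.

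An \emph{orientation} of a set $H$ of $2b$ edges is a choice of one end of each edge in which every component is chosen twice. Its \emph{weight} is the sum of the chosen positions. For a character $\omega$ which is trivial on $\Lambda$, the compatible drawings of $H$ with multiplier $\omega$ form the kernel of a square matrix $\Psi_H(\omega)$. Its determinant is a linear combination of the monomials $\omega^w$, where $w$ runs over the weights of the orientations.

Given a finite set $B$ of joints, choose one of them in each orbit that $B$ meets. Call $B$ \emph{free} if the translations carrying the chosen joints to the other joints of $B$ are linearly independent. In this case $p(B)$ is a generic configuration up to translation, and distinct bars in $B$ represent distinct edges. A \emph{local circuit} is the set of edges represented by a circuit of the ordinary plane rigidity matroid on a free set. We use three \emph{moves} on a set $H$ of edges.
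\begin{enumerate}
\item[(M1)] Delete an edge of a local circuit contained in $H$.
\item[(M2)] If $H$ contains all of a local circuit except for a loop at a vertex of $A$, exchange one of its non-loop edges for this loop.
\item[(M3)] Replace two parallel loops with gains $\gamma,\gamma'$, at vertices in one component of $(A,F)$, by a single loop at either vertex whose gain generates $\bZ\gamma+\bZ\gamma'$.
\end{enumerate}
Every sequence of moves terminates.

\begin{lem}\label{l:moves}
The moves change neither the compatible drawings of $H$ nor the span of its rows.
\end{lem}

\begin{proof}
A generic finite circuit has a self-stress which is nonzero on every bar, so each of its bars is implied by the others. This deals with (M1) and (M2). In (M3) the rows are proportional. Also a loop at $v$ with gain $j\gamma_0$ says that $L\gamma_0\wedge f$ has period $j\gamma_0$ on the orbit of $v$, and a compatible $f$ has the same values, up to a shift, on any two orbits in one component.
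\end{proof}

\section{The main results}

\begin{defn}\label{d:mu}
A \emph{critical graph} for the contraction $(A,F,\Lambda)$ is a sparse set $H$, obtained from $E(A)\setminus F$ by moves, which has one of the following types. Its \emph{mode number} $\mu(H)$ is as indicated.

(a) $\kappa=0$ and $|H|\le 2b-1$. Then $\mu(H)=[\bZ^2:\Lambda]$.

(b) $\kappa=1$ and $|H|=2b$. Let $\eta:\bZ^2/\Lambda\to\bZ$ be a surjective homomorphism. Then
\[
\mu(H)=|\ker\eta|\,\bigl(\max\eta(w)-\min\eta(w)\bigr),
\]
where $w$ runs over the weights of the orientations of $H$. If there are none, put $\mu(H)=0$.

(c) $\kappa=2$ and $|H|=2b+1$. Choose a \emph{core} of $H$, that is, a minimal subset $H_0$ with $|H_0|>2|A_0|$, where $A_0=A\cap V(H_0)$. Then $|H_0|=2|A_0|+1$, and by Hall's theorem each $H_0-e$ has an orientation relative to $A_0$. Let $\Delta_e$ be the convex hull of the weights of these orientations. For $v\in A_0$ let $\Delta_v$ be the convex hull of the polygons $\Delta_e+\alpha$, over all ends at $v$, where $e\in H_0$ is the edge and $\alpha$ is the position of the end. Then
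\[
\mu(H)=2\sum_{v\in A_0}\area(\Delta_v)-\sum_{e\in H_0}\area(\Delta_e).
\]
\end{defn}

\begin{defn}
A periodic graph $S$ is \emph{exceptional} if it has at most four vertices, is periodically rigid but not isostatic, and its generic placement has a faithful mode. The graph $G$ is an \emph{exceptional extension} if there is an exceptional graph $S$, on a set $V_0\subseteq V$, such that moves for the contraction $(V,\emptyset,0)$ reduce $E\cup S$ to $S$ together with $2(n-|V_0|)$ further edges.
\end{defn}

\begin{thm}\label{t:main}
Let $G$ be a periodic graph with $n$ vertices. A generic crystal framework $\C=(G,p)$ is first-order rigid if and only if the following conditions hold.
\begin{enumerate}
\item[(i)] $G$ contains a sparse set of $2n+1$ edges.
\item[(ii)] For every contraction $(A,F,\Lambda)$ and every critical graph $H$, we have $\mu(H)=0$ if $A\neq V$ and $\mu(H)\le\kappa+1$ if $A=V$.
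\item[(iii)] $G$ is not an exceptional extension.
\end{enumerate}
\end{thm}

If $G$ is isostatic then $E$ is itself critical for $(V,\emptyset,0)$. The edges outside its core are its \emph{outer edges}, and we orient them relative to the vertices outside the core. The \emph{patch} of $G$ is the finite graph whose joints are the $(v,\gamma)$ with $\gamma\in\Delta_v$, and whose bars are the translates of the representative bar of $e$ by the lattice points of $\Delta_e$, for $v$ and $e$ in the core.

\begin{thm}\label{t:dim}
Let $G$ be isostatic and let $\C=(G,p)$ be generic. If two orientations of the outer edges have different weights then $\F(\C)$ is infinite-dimensional. Otherwise restriction is an isomorphism from $\F(\C)$ to the flex space of the patch, and
\[
\dim\F(\C)=2\sum_v\area(\Delta_v)-\sum_e\area(\Delta_e)=2N_0-N_1+1,
\]
where the patch has $N_0$ joints and $N_1$ bars. In this case $\C$ is first-order rigid if and only if $N_1=2N_0-2$.
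\end{thm}

\subsection{Examples and remarks}\label{s:examples}

\begin{rem}\label{r:test}
Faithful modes are detected by determinants. Let $S$ be periodically rigid on $m$ vertices, with an isostatic spanning subgraph $S'$. Let $q$ be a function with $q(x+\gamma)=\omega^\gamma q(x)$, where $\omega$ and the values $q(v,0)$ are indeterminates. Up to scale it has $2m+1$ parameters. Then $S$ has a faithful mode if and only if

(a) the slopes of $q_e$, $e\in S'$, have nonzero Jacobian determinant, and

(b) $\det M_{S'+e}(q)=0$ for each $e\in S\setminus S'$.

\noindent Indeed, by \eqref{e:trdeg} the parameters of a faithful mode are algebraically independent, which gives (a) and (b). Conversely, by (a) there is a generic $q$ which is a drawing of $S'$. The kernel of each matrix in (b) is then spanned by $p$, so $q$ is a drawing of $S$. For $m\le4$ these determinants have order at most $10$.
\end{rem}

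\begin{rem}\label{r:finite}
The proof of Theorem \ref{t:main} gives two refinements. In (ii) it suffices to take $\Lambda$ to contain the gain lattice of $F$ with finite index, or to be a coordinate axis with $F=\emptyset$. So (ii) is a finite list of tests. Also (iii) may be replaced by the condition that $G$ has no faithful mode, which is decided by Remark \ref{r:test}.
\end{rem}

The triangular lattice has one vertex and three loops. Its edge polygons are parallelograms of area $1$ and its vertex polygon is a hexagon of area $3$. So $\dim\F(\C)=6-3=3$, and the patch is the wheel with six spokes.

For finite $T\subset\bZ^2$ let $G_T$ have two vertices, joined by one edge with gain $\gamma$ for each $\gamma\in T$. Take $T=\{0,1\}^2$ and add a loop with gain $(1,0)$. This is the square grid with alternate squares braced. The vertex polygons have areas $4,2$ and the edge polygons have areas $2,\frac32,\frac32,\frac32,\frac32$. The generic dimension is therefore $4$, the value found in \cite{kas-pow} for the symmetric placement.

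Next let $T=\{(i,j):i,j\ge0,\ i+j\le2\}$. Then $G_T$ satisfies (i). No move applies, at most three gains are collinear, and the differences of any five generate $\bZ^2$. So every critical graph has $A=V$ and $\Lambda=\bZ^2$, and (ii) holds. However, the affine functions
\begin{equation}\label{e:ell}
\ell(i,j)=1+i\frac{x-1}{2}+j\frac{y-1}{2},\qquad
\ell'(i,j)=1+i\frac{x^{-1}-1}{2}+j\frac{y^{-1}-1}{2}
\end{equation}
satisfy $\ell=x^iy^j\ell'$ on $T$. Hence the placement with bar vectors $(\ell'(\gamma),\ell(\gamma))$ has a faithful mode of phase $(x,y)$, with increments $(1,x^iy^j)$. Up to affine equivalence, a placement of $G_T$ is determined by the zero of the affine function giving its bar vectors. Here that point is
\begin{equation}\label{e:centre}
\left(\frac{2x(y+1)}{(y-x)(x-1)},\ \frac{2y(x+1)}{(x-y)(y-1)}\right).
\end{equation}
The Jacobian of this map is nonzero, as one sees at $x=0$, so every generic placement arises in this way. Thus $G_T$ is exceptional, and (iii) cannot be omitted.

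Finally let $T=\{0,1,2\}\times\{0,1\}$. Conditions (i) and (ii) hold for the same reasons. For generic $x,y$, the equations $\ell=x^iy^j\ell'$ determine a pair of affine functions up to a scalar on each row of $T$. Comparing the coefficients of $i$ on the two rows shows that both scalars vanish. So there is no faithful mode, and $G_T$ is generically first-order rigid.

\section{Counting compatible drawings}\label{s:count}

\begin{lem}\label{l:count}
Consider a system of equations for $q_1,\dots,q_b\in\bC^2$, with one equation
\[
p_e\wedge(a_eq_i-a'_eq_j)=0\qquad\text{or}\qquad p_e\wedge q_i=0
\]
for each edge $e$ of a sparse set. Here $i=j$ is allowed and $a_e,a_e'$ are nonzero elements of a field $K$. Let $q$ be a nonzero solution, with support $A'$. Let $F'$ be the set of equations of the first kind with $i,j\in A'$ and $a_eq_i=a'_eq_j$, and let $b'$ be the number of components of $(A',F')$. Then at most $|F'|+2b'-1+\trdeg K$ equations involve $A'$.
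\end{lem}

\begin{proof}
Choose one $q_i$ from each component. An equation which involves $A'$ and is not in $F'$ expresses $s_e$ as the slope of a nonzero $K$-linear combination of these $b'$ vectors. Such slopes lie in a field of transcendence degree at most $2b'-1+\trdeg K$, and they are algebraically independent by \eqref{e:trdeg}.
\end{proof}

\subsection{Widths}

\begin{prop}\label{p:width}
Let $\kappa=1$ and let $H$ be sparse with $2b$ edges. If $\det\Psi_H$ vanishes identically on a component of the character group of $\bZ^2/\Lambda$, then the space of compatible drawings of $H$ is infinite-dimensional. Otherwise it has dimension $\mu(H)$.
\end{prop}

\begin{proof}
Write $\bZ^2/\Lambda=\ker\eta\times\bZ$. The equations split, over the characters $\zeta$ of $\ker\eta$, into square systems of difference equations on $\bZ$ with symbols $\Psi_H(\zeta,z)$. By the Smith normal form, such a system has an infinite-dimensional solution space if its determinant is zero. Otherwise the dimension is the difference of the top and bottom degrees of the determinant. By symmetry it suffices to show that a nonzero determinant has top degree $\max\eta(w)$.

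By duality for the assignment problem there are integers $y_e,y_i$ such that $y_e+\eta(\alpha)\le y_i$ for each end of $e$ with component $i$ and position $\alpha$, with equality on an optimal orientation. The coefficient in question is the determinant of the system which keeps only the ends with equality and has $z=1$. Suppose that this system has a nonzero solution $q$, and apply Lemma \ref{l:count} with $K$ a number field. The optimal orientation shows that at least $2|A'|$ equations involve $A'$.

For every $z$, the vectors $z^{-y_i}q_i$ have zero increments on $F'$. This remains true if a linear map is applied to them on each component of $(A',F')$. So the rows of $\Psi_H(\zeta,z)$ in $F'$, which involve only $A'$, annihilate a space of dimension $2b'$ supported on $A'$. These rows are independent for general $z$, and hence $|F'|\le2(|A'|-b')$. This contradicts Lemma \ref{l:count}.
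\end{proof}

\subsection{Areas}
Let $H_0$ be a core as in Definition \ref{d:mu}(c), and put $m=|A_0|$. For a linear functional $\xi$ on $\bR^2$ let $h_e,h_v$ be its maxima on $\Delta_e,\Delta_v$. Call an end of $e$ at $v$ \emph{extreme} if its position satisfies $h_e+\xi(\alpha)=h_v$.

\begin{lem}\label{l:dual}
We have $\sum h_e=2\sum h_v$. For each nonempty $A'\subseteq A_0$, at least $2|A'|+1$ edges have an extreme end in $A'$.
\end{lem}

\begin{proof}
Distribute a unit mass from each edge among its ends so that every vertex receives $2+1/m$. This is possible by the fractional form of Hall's theorem and the minimality of $H_0$. Choose a distribution which maximises the integral of $\xi(\alpha)$. Linear programming duality gives real numbers $y_e,y_v$ with $y_e+\xi(\alpha)\le y_v$ for all ends, and with equality where the mass is positive. After adding one constant to all of them we have $\sum y_e=2\sum y_v$.

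The set $A'$ receives more than $2|A'|$, so at least $2|A'|+1$ edges have an end in $A'$ with equality. By Hall's theorem each $H_0-e$ has an orientation using only such ends. The value of $\xi$ on its weight is $2\sum y_v-\sum_{e'\neq e}y_{e'}=y_e$, and no orientation gives more. Hence $h_e=y_e$, and then $h_v=y_v$.
\end{proof}

\begin{prop}\label{p:area}
The space of drawings of $H_0$ supported on the joints over $A_0$ has dimension
\[
2\sum_v|\Delta_v\cap\bZ^2|-\sum_e|\Delta_e\cap\bZ^2|+1=\mu(H).
\]
Restriction maps it isomorphically onto the space of drawings of the finite graph with joints indexed by the $\Delta_v$ and bars indexed by the $\Delta_e$.
\end{prop}

\begin{proof}
Let $R$ be the ring of Laurent polynomials in two variables. Sending each bar to its constraint defines a module map $\phi:R^{2m+1}\to R^{2m}$, and the space of drawings is the linear dual of its cokernel. Let $X$ be a smooth complete toric surface whose fan refines the normal fans of all our polygons. Each polygon $\Delta$ gives a line bundle $\cO(\Delta)$. Its sections are the Laurent polynomials supported in $\Delta$ and its higher cohomology vanishes \cite[\S\S3.4, 3.5]{ful}. Since $\Delta_e+\alpha\subseteq\Delta_v$, the map extends to
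\[
\phi:\mathcal E=\bigoplus_e\cO(\Delta_e)\longrightarrow\mathcal V=\bigoplus_v\cO(\Delta_v)^2 .
\]

We claim that $\phi$ is surjective at each point of $X\setminus\bC_*^2$. Take an outer normal $\xi$ in the relative interior of the corresponding cone, with irrational slope if the cone is two-dimensional. Use as local generators the monomials at vertices $m_e,m_v$ of the polygons where $\xi$ is maximal. An end then contributes the monomial with exponent $m_e+\alpha-m_v$. This vanishes at our point unless the end is extreme. For an extreme end its value is a power of a single number $z\neq0$, the coordinate of the point on its torus orbit, with $z=1$ at a fixed point.

If surjectivity fails, we obtain a nonzero solution of a system as in Lemma \ref{l:count}, formed from the extreme ends, with $K=\bQ(z)$. The gains of cycles in $F'$ lie in $\ker\xi$, so $g=g(F')\le1$. If $g=1$ then following the solution around a cycle with nonzero gain shows that $z$ is a root of unity. Thus $\trdeg K\le1-g$. Sparsity gives $|F'|\le2(|A'|-b')+g$. So at most $2|A'|$ edges have an extreme end in $A'$, contrary to Lemma \ref{l:dual}. This proves the claim.

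The support of the cokernel $\mathcal M$ is therefore complete and contained in $\bC_*^2$, so it is finite. The kernel is reflexive of rank one, hence invertible, and off this finite set it equals $\det\mathcal E\otimes(\det\mathcal V)^{-1}$. By Lemma \ref{l:dual} it is trivial. The vanishing of higher cohomology for $\cO$ and $\mathcal E$ now gives an exact sequence
\[
0\to\bC\to H^0(\mathcal E)\to H^0(\mathcal V)\to H^0(\mathcal M)\to0 .
\]
The last term is the cokernel over $R$, and the map between the two middle terms is the transposed constraint matrix of the finite graph. This gives the isomorphism and the lattice point count.

By Pick's formula, the number of lattice points of a polygon is its area plus half its lattice perimeter plus $1$. This includes degenerate polygons, a segment being traversed twice. Lattice perimeter is additive for Minkowski sums, and $\sum\Delta_e=2\sum\Delta_v$ by Lemma \ref{l:dual}. So the perimeters cancel, as do the constants, and the count equals $\mu(H)$.
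\end{proof}

\section{The stresses of a tight mode}\label{s:stress}

Let $q$ be a mode of $G$ with phase $\omega$, and put $k=\trdeg\bQ(\omega)$. Let $A$ be the set of vertices where $q\neq0$, let $F$ be the set of edges of $G$ within $A$ with $q_e=0$, and let $\Lambda=\{\gamma:\omega^\gamma=1\}$. Then $\Lambda$ contains the gain lattice of $F$. With $b,\kappa$ as before, we have $k\le\kappa\le2-g(F)$. Put $E_1=E(A)\setminus F$, the set of edges of $G$ with $q_e\ne0$. Let $\hE\supseteq E_1$ be the set of \emph{all} edges, in $G$ or not, for which $q_e=t_ep_e$ with $t_e\neq0$. Their slopes are functions of $\omega$ and of $b$ values of $q$, taken up to a common scale. So \eqref{e:trdeg} gives
\begin{equation}\label{e:key}
\rk(E_1)\le\rk(\hE)\le2b-1+k .
\end{equation}

We call $q$ \emph{tight} if the following hold.
\begin{enumerate}
\item[(T1)] $\rk(E_1)=2b-1+k$ and $k=\kappa$, and $F=\emptyset$ if $k=2$.
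\item[(T2)] $\lambda(E_1)\le2$, unless $A=V$ and $k=2$.
\item[(T3)] $\omega$ is algebraic over the field generated by the coordinates of the points $L^{-1}p(v)$.
\end{enumerate}
In this section $q$ is tight. Since $k=\kappa$, each $\omega^\gamma$ is a root of unity or is transcendental. Equality in \eqref{e:key} means that, after a generic rescaling, the $2b$ coordinates of $q$ are algebraically independent over $\bQ(\omega)$. Also $\hE$ and $E_1$ have the same row space. So, by \eqref{e:lambda}, $\hE$ can contain a circuit with $g(C)=2$ only if $A=V$ and $k=2$.

\subsection{Cross ratios and bodies}

\begin{lem}\label{l:arith}
Let $z$ be a root of unity or transcendental, and let $n_i$ be integers for which the numbers $z^{n_i}$ are distinct.

\emph{(a)} No two or three of the $z^{n_i}$ are affinely dependent over $\bQ$.

\emph{(b)} The cross ratio of $z^{n_1},\dots,z^{n_4}$ differs from that of $n_1,\dots,n_4$.
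\end{lem}

\begin{proof}
Part (a) is clear for transcendental $z$, and otherwise holds because a line meets a circle in at most two points.

For (b) write $z=e^{2i\theta}$ and put
\[
a_1=n_1+n_2-n_3-n_4,\quad a_2=n_1-n_2+n_3-n_4,\quad a_3=n_1-n_2-n_3+n_4,
\]
and $c_j=\cos a_j\theta$. We have $4(n_1-n_2)(n_3-n_4)=a_2^2-a_3^2$ and
\[
(z^{n_1}-z^{n_2})(z^{n_3}-z^{n_4})=2e^{i\theta(n_1+\dots+n_4)}(c_2-c_3),
\]
and similarly for the other pairings. So the $a_j^2$ are distinct, the $c_j$ are distinct, and equality of the cross ratios means that the points $(a_j^2,c_j)$ are collinear. This gives a relation $\sum A_jc_j=0$ with nonzero integers $A_j$ of sum zero, which is impossible for transcendental $z$. So let $\theta\in\pi\bQ$. By rescaling $\theta$ we may assume that $\gcd(a_1,a_2,a_3)=1$.

We use the following consequences of \cite[Theorem 7]{con-jon}, for cosines of distinct rational multiples of $\pi$ in $(0,\pi/2)$. The only rational one is $\frac12$. A rational combination of two irrational ones is rational only if it is a multiple of $\cos\frac\pi5-\cos\frac{2\pi}5=\frac12$. A minimal rational combination of three with a rational value has coefficients of equal modulus.

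Suppose that some $c_j$ is irrational, so that at least two are. Suppose first that the irrational ones have distinct moduli. If there are two, say $c_2,c_3$, then $A_2=A_3=-A_1/2$ and $|c_1|=\frac14$, which is impossible. If there are three then the relation is minimal, since otherwise every pair of them would be rationally dependent with $1$. Then the $A_j$ have equal modulus and cannot sum to zero. So we may assume $c_2=-c_3$, and the relation then forces $c_1=0$. Two cases remain.

Suppose that $c_1=0$ and $c_2=-c_3$. Then $2a_1^2=a_2^2+a_3^2$, so the $a_j$ are odd. After a change of sign of $a_3$ if necessary, $2a_1\theta$ and $(a_2+a_3)\theta$ are odd multiples of $\pi$. The identity $(a_2+a_3)^2+(a_2-a_3)^2=4a_1^2$ shows that $\gcd(2a_1,a_2+a_3)=2$. Hence $2\theta$ is an odd multiple of $\pi$, and $c_2=0=c_1$, a contradiction.

Otherwise all $c_j$ lie in $\{0,\pm\frac12,\pm1\}$ and one of them is $\pm\frac12$. Then $\theta\in\frac\pi6\bZ$, and $c_j=\pm\frac12$ exactly when $3\nmid a_j$. So we may label the indices with $a_1^2\equiv a_2^2\not\equiv a_3^2\pmod 3$, and then $c_1-c_2\in\{\pm1,\pm2\}$. In the equation
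\[
2(c_1-c_2)(a_1^2-a_3^2)=2(c_1-c_3)(a_1^2-a_2^2)
\]
the right side is divisible by $3$ and the left side is not.
\end{proof}

A \emph{body} is a set $\{x:q(x)=tp(x)+c\}$, with $t\neq0$, which contains at least two joints. Translates of bodies are bodies, and each bar of $\hE$ lies in exactly one body.

\begin{lem}\label{l:body}
Every body is finite and free. It has at most two joints in each orbit, and it has two joints in at most two orbits.
\end{lem}

\begin{proof}
If $x$ and $x+\gamma$ lie in the body then $(\omega^\gamma-1)q(x)=tL\gamma$. Three joints in one orbit would therefore be collinear and would contradict Lemma \ref{l:arith}(a). If $y,y+\gamma'$ is a pair in another orbit then
\[
L^{-1}(p(y)-p(x))=\frac{\gamma'}{\omega^{\gamma'}-1}-\frac{\gamma}{\omega^{\gamma}-1}.
\]
The left side has algebraically independent coordinates, so $\gamma,\gamma'$ are linearly independent. A third pair would put four algebraically independent numbers in $\bQ(\omega)$.
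\end{proof}

A \emph{body stress} is the stress induced by a self-stress of the finite complete graph on a body. A \emph{twin stress} is one supported on two parallel loops of $\hE$ at vertices in one component of $(A,F)$.

\subsection{Vertices of small degree}
We shall twice use the following observation. If $M$ is a $2\times2$ matrix and
\begin{equation}\label{e:eigen}
d_i\wedge(M-t_i)u=0\quad\text{for all }u\in\bC^2
\end{equation}
holds for at least three pairwise nonparallel vectors $d_i$, then $M$ is scalar and the $t_i$ are equal. This is because $M$ then has three distinct left eigendirections.

Let $C\subseteq\hE$ be a circuit, with stress $\nu$. The non-loop bars at a joint are pairwise nonparallel, and loops contribute nothing to the equilibrium of $\nu$ there. So a vertex of $C$ meets either no non-loop edge of $C$ or at least three. Call a vertex of $C$ \emph{separated} if it lies in $A$ and its component in $(A,F)$ contains no other vertex of $C$.

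The matrix $M_C(q)$ has corank one, with right kernel spanned by $p$ and left kernel spanned by $(\nu_e/t_e)$. As $q$ is generic over $\bQ(\omega)$, we have $\det M_C(q')=0$ for every compatible $q'$ with multiplier $\omega$. Differentiating at $q$ gives
\begin{equation}\label{e:twist}
\sum_{e\in C}\frac{\nu_e}{t_e}\,p_e\wedge q'_e=0\qquad\text{for all such }q'.
\end{equation}

\begin{lem}\label{l:star}
Let $v$ be a vertex of $C$ which carries no loop of $C$. Suppose that $v$ is separated and has degree $3$, or that $v$ has degree $4$ and all vertices of $C$ are separated. Then a joint $x$ over $v$ and its neighbours in $C$ lie in one body.
\end{lem}

\begin{proof}
Represent the edges $e_i$ at $v$ by their bars directed towards $x$. Write $p_i,q_i$ for the values at the neighbours, so that $q(x)-q_i=t_i(p(x)-p_i)$. We must show that the $t_i$ are equal. By equilibrium and \eqref{e:twist},
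\[
\sum\nu_i(p(x)-p_i)=0=\sum\frac{\nu_i}{t_i}(p(x)-p_i).
\]
This settles degree $3$. In degree $4$ it shows that if three of the $t_i$ are equal then all are. So assume that the degree is $4$ and that no three are equal.

\emph{Step 1: the $p_i$ and the $q_i$ have a common affine dependence.} Let $U'$ be the quotient of $U_C$ by the line coming from the indicator function of the orbit of $v$, and put $r=\dim U'$. The set $C'$ of edges of $C$ not at $v$ is independent and has $2r-2$ elements. So its drawings in $(U')^2$ form a plane $P$. This plane is defined over the field $K$ generated by $\omega$ and the values of $q$ at the other vertices of $C$, and $q(x)$ is generic over $K$.

Replace $q(x)$ by a nearby point $y$, changing its orbit accordingly. The matrix $M_C$ still has corank one. Its kernel determines a point $\theta(y)$ of the projective line of $P$, and $\theta$ is a rational map defined over $K$. If $\theta(y)=\theta(q(x))$ then the kernel contains $p$ with the orbit of $v$ displaced. So there is a point $u=u(y)$ near $p(x)$ with
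\begin{equation}\label{e:four}
(u-p_i)\wedge(y-q_i)=0,\qquad 1\le i\le4 .
\end{equation}
If $\theta$ were constant, differentiating in $y$ and using \eqref{e:eigen} would show that the $t_i$ are equal. So $\theta$ is nonconstant. Its level set gives a curve of solutions $(u,y)$ of \eqref{e:four} through $(p(x),q(x))$.

The differences of the equations \eqref{e:four} are three affine equations on $\bC^4$. If their linear parts are independent then the curve is a line. Its direction $(\dot u,\dot y)$ has $\dot y\neq0$ and $\dot u\wedge\dot y=0$, so $\dot u=a\dot y$ for some $a$. Differentiating \eqref{e:four} gives $(at_i-1)\,\dot y\wedge(p(x)-p_i)=0$, and three of the $t_i$ are equal. So the linear parts are dependent. This means that there is $c\neq0$ with
\[
\sum c_i=0,\qquad\sum c_ip_i=0,\qquad\sum c_iq_i=0 .
\]

\emph{Step 2: the neighbours form a free set.} Define $\pi:U'\to\bC^4/\bC(1,1,1,1)$ by $\pi(f)=(f_{e_i})$. Its rank is one less than the number of orbits among the neighbours, plus the rank of the translations relating neighbours in the same orbit. Note that the $q_i$ are distinct.

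If $\pi$ has rank $1$ then the neighbours are collinear joints $x'+n_i\gamma$. The directions of the bars then have the cross ratio of the $n_i$, and also that of the $(\omega^\gamma)^{n_i}$. This contradicts Lemma \ref{l:arith}(b).

If $\pi$ has rank $2$ then $c$ is unique up to scale and may be taken rational. By the genericity of $p$ and $q$, we have $\sum c_i=0$ and $\sum c_i\omega^{\gamma_i}=0$ over the neighbours $x'+\gamma_i$ in each single orbit. This is impossible if $k=2$. If $k<2$ then $g(C)\le1$, so there are two orbits, each with at most three neighbours, and these are collinear. This contradicts Lemma \ref{l:arith}(a).

So $\pi$ has rank $3$ and the $p_i$ are generic. In particular $c$ annihilates no nonconstant rational vector.

\emph{Step 3: a degenerate drawing.} The neighbours lie in at least two orbits, so the $q_i$ are not collinear and $c$ is defined over $K$. Now $p$ represents $\theta(q(x))$, which is transcendental over $K$. Hence $\sum c_if_{e_i}=0$ for all $f\in P$. It follows that $\pi(f)$ is the image of $\pi(p)$ under a $2\times2$ matrix depending linearly on $f\in P$. This matrix is singular for some nonzero $f\in P$, and then the two coordinates of $f$ have linearly dependent images under $\pi$.

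Let $D=\{e\in C':f_e=0\}$. Let $U''\subseteq U'$ be the subspace of vectors vanishing on $D$, which has dimension $r-\rho(D)$, and put $j=\dim\pi(U'')$. The pairs in $(U'')^2$ with dependent images form a cone of codimension $\max(j-1,0)$, defined over $\bQ$. The slopes of $f$ on $C'\setminus D$ are algebraically independent, so
\[
2r-2-|D|\le2(r-\rho(D))-\max(j-1,0)-1 .
\]
If $D$ is empty then $j=3$ and this is false. Otherwise $|D|\le2\rho(D)-1$, and so $j\le1$. Then $\pi(U'')$ is spanned by a rational vector, and $\sum c_if_{e_i}=0$ forces $\pi(f)=0$. So $f$ lifts to a nonzero element of $\ker M_C(p)$ which vanishes on the edges $e_i$. This kernel is spanned by $p$, a contradiction.
\end{proof}

\subsection{The decomposition of stresses}
If $\hE$ contains a connected circuit with gain rank $2$ and at most four vertices, fix one, call it $S_0$, and put $V_0=V(S_0)$. Otherwise put $V_0=\emptyset$.

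\begin{prop}\label{p:decomp}
Every stress of $\hE$ is a sum of body stresses, twin stresses and a stress supported within $V_0$. Moreover each body contains at most one bar representing a loop outside $V_0$.
\end{prop}

\begin{proof}
For $Y\subseteq V$ let $K_Y$ be the algebraic closure of the field generated by $L$ and the differences $p(v)-p(w)$ with $v,w\in Y$. Then $K_Y\cap K_Z=K_{Y\cap Z}$. Let $C\subseteq\hE$ be a connected circuit with $g(C)=2$. Its slopes have transcendence degree $2|V(C)|+1$. They are functions of $\omega$ and the ratios of the coordinates of $q$ on $V(C)$, so all these numbers lie in $K_{V(C)}$. If $V_0\ne\emptyset$ it follows that
\begin{equation}\label{e:meet}
|V(C)\cap V_0|\ge2 .
\end{equation}
For otherwise $\omega$ would be algebraic over $\bQ(L)$, hence over $\bQ$ by (T3), whereas $k=2$. Two loops in a body span a complete graph on four joints, which gives a connected circuit of gain rank $2$ on two vertices. Then $V_0\neq\emptyset$, and both vertices lie in $V_0$. This proves the last assertion.

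It remains to decompose the stress $\nu$ of a circuit $C$, and we use induction on $m=|V(C)|$. Suppose that some vertex $v$ carries no loop of $C$, and that a joint over $v$ lies in a body with all its neighbours. The forces which $\nu$ exerts on the neighbours along these bars form an equilibrium load. By Lemma \ref{l:body} the complete graph on the neighbours resolves it. So we may subtract a body stress to obtain a stress of $\hE$ supported on $V(C)\setminus\{v\}$, and induction applies. Call such a vertex \emph{removable}.

\emph{Case $g(C)=0$.} Here $C$ lifts to a finite generic circuit, which is rigid. So it lies in a body and $\nu$ is a body stress.

\emph{Case $g(C)=1$.} If a nonempty set $D\subseteq C$ meets $r$ components of $(A,F)$ then
\begin{equation}\label{e:embed}
\rk(D)\le2r .
\end{equation}
For $k\le1$ this follows as in \eqref{e:key}. For $k=2$ we have $F=\emptyset$, and if representative joints are chosen along a spanning forest of $D$ then $\omega$ enters the slopes through a single monomial. So the same count applies.

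If $C$ is connected it has $2m$ edges and rank $2m-1$, and by \eqref{e:embed} all its vertices are separated. If $m=1$ then $\nu$ is a twin stress. Otherwise there is a vertex of degree at most $4$. It carries no loop, and it is removable by Lemma \ref{l:star}.

Let $C$ be disconnected, with components $C_i$ on $m_i$ vertices. The sparsity of $C\setminus C_i$ gives $|C_i|\ge2m_i-1$. Since $|C|=2(m-c(C)+1)$, there are two components and both have $|C_i|=2m_i-1$. Apply \eqref{e:embed} to $C_1$, $C_2$ and $C$. It shows that all vertices are separated, except possibly for one vertex of $C_1$ and one of $C_2$ which share a component of $(A,F)$. If some $m_i\ge2$ then $C_i$ has at least two vertices of degree $3$, and one of them is removable. Otherwise $C$ consists of two parallel loops, and the values of $q$ at their vertices are parallel. By the genericity of $q$ these vertices share a component, so $\nu$ is a twin stress.

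\emph{Case $g(C)=2$.} Now $A=V$ and $F=\emptyset$, so all vertices are separated. No component of $C$ has just one vertex. Indeed two loops at that vertex would both be parallel to the value of $q$ there, and so would form a circuit, while a single loop would contradict \eqref{e:twist}. So by Lemma \ref{l:star} any vertex of degree at most $4$ is removable. Since $|C|=2(m-c(C)+2)$, there is such a vertex unless $C$ is connected and $m\le4$.

In the remaining case $V_0\neq\emptyset$, and we may assume that $V(C)\not\subseteq V_0$. Put $I=V(C)\cap V_0$ and rescale $q$ so that its coordinates on $I$ lie in $K_I$. By \eqref{e:meet} there are one or two vertices of $C$ outside $I$. If there is one, call it $v$. If there are two, sparsity allows at most $2m-1$ of the $2m+2$ edges to avoid the cut between them and $I$. So one of the two, $v'$, is joined to $I$ by two edges, and $q(v',0)$ has coordinates in $K_{I\cup\{v'\}}$. Let $v$ be the other.

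In either case $\omega$ and the values of $q$ on $Y=V(C)\setminus\{v\}$ are defined over $K_Y$. Differentiate the drawing conditions over $K_Y$ with respect to the position of $v$. The derivative $M$ of $q(v,0)$ satisfies \eqref{e:eigen} for the non-loop bars at $(v,0)$. So their ratios $t_i$ are equal and $M$ is a nonzero scalar. A loop at $v$ would confine $q(v,0)$ to a fixed line, so there is none. Hence $v$ is removable.
\end{proof}

\section{The proofs of Theorem \ref{t:main} and Theorem \ref{t:dim}}

\begin{proof}[Proof of Theorem \ref{t:dim}]
Let $A$ be the set of vertices outside the core. There are $2|A|$ outer edges, and by sparsity they form $E(A)$. The determinant of their square system on $A$ is nonzero at $\one$, by periodic rigidity. If all orientations have the same weight then this determinant is a monomial. Every drawing of the core then extends uniquely to a drawing of $G$, and Proposition \ref{p:area} gives the result. Otherwise Proposition \ref{p:width}, with $\Lambda$ a suitable coordinate axis, shows that the determinant is not a monomial. It then vanishes on a curve in $\bC_*^2$, and there are modes with infinitely many phases.
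\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Necessity.} Condition (i) is necessary by Theorem \ref{t:mt}. Suppose that $H$ violates (ii). By Lemma \ref{l:moves} its compatible drawings are drawings of $G$. Note that a nonzero drawing which vanishes on an orbit of joints is nontrivial.

If $\kappa=0$, take a character of $\bZ^2/\Lambda$, different from $\one$ if $A=V$. There are more unknowns than equations, so there is a nontrivial drawing with this multiplier. If $\kappa=1$, the compatible trivial drawings are the constants when $A=V$, and zero otherwise. Proposition \ref{p:width} provides a further drawing. If $\kappa=2$, the edges of $H\setminus H_0$ give a square system on $A\setminus A_0$. If its determinant has a zero in $\bC_*^2$ then there is a nonzero drawing vanishing over $A_0$. If not, all drawings of the core extend, and Proposition \ref{p:area} provides a nontrivial one.

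Suppose that (iii) fails, and take a mode of $S$. We seek a function with the same multiplier which equals a scalar multiple of this mode over $V_0$. There are $2(n-|V_0|)+1$ unknowns, and only $2(n-|V_0|)$ further edges to satisfy. So $G$ has a mode.

\smallskip
\emph{Sufficiency.} Assume (i), and suppose that $\C$ is not first-order rigid. By Theorem \ref{t:kp} there is a mode. The set of phases is unchanged when $p$ is replaced by $L^{-1}p$. It is therefore a nonempty constructible set defined over the field in (T3), and it has a point satisfying (T3). Among such phases choose $\omega$ with $k$ minimal, take a mode $q$ of phase $\omega$, and use the notation of Section \ref{s:stress}. We show that (ii) or (iii) fails.

\smallskip
\emph{Step 1: either \emph{(ii)} fails or $q$ is tight.} Suppose that $A=V$. The functions in $U^2$ with zero increments on $F$ form a space of dimension $2(b+2-g(F))$, and the periodic ones form a subspace of dimension $2b$. By (i), those annihilated by the rows of $E_1$ are trivial. Hence
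\[
\rk_0(E_1)\ge2b-2,\qquad\rk(E_1)\ge2b+2-2g(F)-\epsilon,
\]
where $\epsilon=1$ if $F=\emptyset$ and $\epsilon=0$ otherwise. Compare these bounds with \eqref{e:key} and $k\le\kappa\le2-g(F)$. We find that $\lambda(E_1)\le k+1$, and that $q$ is tight unless $g(F)=2$ and $\rk(E_1)=2b-2$. In that case $\lambda(E_1)=0$. By \eqref{e:lambda} all circuits in $E_1$ then have gain rank $0$, and so are local. The move (M1) yields a critical graph with $\kappa=0$, and its mode number exceeds $1$ because $\omega\neq\one$.

Suppose that $A\neq V$. Let $\beta$ be the number of components of $(A,F)$ which have an edge and have gain rank $0$. Consider the periodic functions which vanish outside $A$, are homothetic to $p$ on each finite lift of these $\beta$ components, and are constant on each other component. They are drawings of $E\setminus E_1$, so (i) gives
\[
2b+\beta+\lambda(E_1)\le\rk(E_1)\le2b-1+k .
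\]
It follows that $q$ is tight unless $g(F)=0$, $\lambda(E_1)=0$ and $\rk(E_1)=2b+\beta$. In that case (M1) reduces $E_1$ to $2b+\beta$ edges, and $F$ to at most $2(|A|-b)-\beta$ edges. So it reduces $E(A)$ to a set $H$ of at most $2|A|$ edges. By (i), $H$ has no nonzero periodic drawing supported on $A$. Hence $H$ is sparse, $|H|=2|A|$, and the determinant of its square system on $A$ is nonzero at $\one$. This determinant vanishes at $\omega$, so two orientations have different weights. For a suitable coordinate axis $\Lambda'$, the set $H$ is then critical for $(A,\emptyset,\Lambda')$ and has $\mu(H)>0$.

\smallskip
\emph{Step 2: the removal of redundant edges.} Let $q$ be tight, and let $V_0$ be as in Proposition \ref{p:decomp}. If $V_0=\emptyset$ put $S=\emptyset$. Otherwise let $S$ consist of $S_0$ and of all edges within $V_0$ of those bodies which contain a bar of $G$. This is a finite subset of $\hE$, and it contains the edges of $G$ within $V_0$.

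Starting from $E_1\cup S$, apply moves for as long as possible, subject to leaving the edges within $V_0$ unchanged. Call the result $H$. The moves keep us inside $\hE$. In (M2) the other bars of the local circuit form a rigid framework, and so lie in a body. In (M3) the new loop is parallel to the value of $q$, and $\omega$ is nontrivial on its gain.

We claim that every stress $\nu$ of $H$ is supported in $S$. Decompose $\nu$ by Proposition \ref{p:decomp}, with one body stress $\nu_B$ for each orbit of bodies. On the non-loop edges of $B$ which are not within $V_0$ we have $\nu_B=\nu$. Suppose that $\nu_B$ is nonzero on such an edge $e$. Then $e\in E$, so the edges of $B$ within $V_0$ belong to $S$. Hence the support of $\nu_B$ lies in $H$, except possibly for one loop outside $V_0$. This support contains a local circuit through $e$, so (M1) or (M2) removes $e$, contrary to the choice of $H$.

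Thus $\nu_B$ vanishes on all such edges, and by equilibrium it also vanishes on a loop outside $V_0$. So, away from $S$, the stress $\nu$ is a sum of twin stresses. If this sum were nonzero, its support would contain two parallel loops in one component, and (M3) would apply. This proves the claim.

\smallskip
\emph{Step 3: conclusion.} Suppose that $V_0\neq\emptyset$. Then $A=V$ and $F=\emptyset$, so $q$ is faithful on $E\cup S$ and $S$ is exceptional. By the claim,
\[
|H\setminus S|=\rk(H)-\rk(S)=2(n-|V_0|).
\]
So (iii) fails.

Suppose that $V_0=\emptyset$. Then $H$ is sparse with $\rk(E_1)=2b-1+\kappa$ edges, so it is critical for $(A,F,\Lambda)$. If $\kappa=0$ then $\mu(H)>1$. If $\kappa=1$ then $\det\Psi_H$ does not vanish on a whole component, since otherwise $G$ would have a mode whose phase has finite order, contrary to the minimality of $k$. So for $\kappa=1$ and $\kappa=2$, Propositions \ref{p:width} and \ref{p:area} identify $\mu(H)$ with the dimension of a space of drawings, of $H$ and of its core respectively. This space contains the nonzero drawing given by $q$. When $A=V$ it also contains $\kappa+1$ independent trivial drawings, and $q$ is not in their span. So (ii) fails.
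\end{proof}

\section{Ultrarigid frameworks with moving modes}\label{s:ultra}

A periodically rigid framework is infinitesimally ultrarigid precisely when it has no mode whose phase has finite order \cite{con-she-smi}, \cite{mal-the-2}. Malestein and Theran \cite{mal-the-2} asked whether the ultrarigid placements of a graph form an open set, and left undecided whether, for a generically ultrarigid graph, they contain a dense open set. In the fixed lattice setting, Connelly, Shen and Smith \cite{con-she-smi} had found a one-parameter family in which both behaviours are dense. The following example shows this on an open set of placements.

\begin{prop}
Let $T=\{(0,0),(1,0),(2,0),(0,1),(1,1)\}$. The generic placements of $G_T$ are infinitesimally ultrarigid and have a $5$-dimensional flex space. The placements which are not infinitesimally ultrarigid are dense in a nonempty open set.
\end{prop}

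\begin{proof}
The graph is isostatic and is its own core. Its vertex polygons have areas $4,4$ and its edge polygons have areas $2,2,2,2,3$. By Theorem \ref{t:dim} the generic dimension is $16-11=5$. As in Section \ref{s:examples}, a generic placement has a mode whose phase $(x,y)$ has algebraically independent coordinates. Exchanging $\ell$ and $\ell'$ in \eqref{e:ell} gives a mode of phase $(x^{-1},y^{-1})$. These two modes and the trivial drawings span all drawings, so no phase has finite order.

If $|x|=|y|=1$ then $\ell'=\overline{\ell}$, so the point \eqref{e:centre} is real and corresponds to real placements. The unit torus is Zariski dense, so \eqref{e:centre} maps some open part of it diffeomorphically onto an open subset of $\bR^2$. The points of finite order are dense in that part, and the corresponding placements are not infinitesimally ultrarigid.
\end{proof}

\begin{thebibliography}{99}

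\bibitem{ber} D. N. Bernstein, The number of roots of a system of equations, Funct. Anal. Appl. 9 (1975), 183--185.

\bibitem{bor-str} C. S. Borcea and I. Streinu, Periodic frameworks and flexibility, Proc. R. Soc. A 466 (2010), 2633--2649.

\bibitem{con} R. Connelly, Generic global rigidity, Discrete Comput. Geom. 33 (2005), 549--563.

\bibitem{con-she-smi} R. Connelly, J. D. Shen and A. D. Smith, Ball packings with periodic constraints, Discrete Comput. Geom. 52 (2014), 754--779.

\bibitem{con-jon} J. H. Conway and A. J. Jones, Trigonometric diophantine equations (On vanishing sums of roots of unity), Acta Arith. 30 (1976), 229--240.

\bibitem{est} A. Esterov, Determinantal singularities and Newton polyhedra, Proc. Steklov Inst. Math. 259 (2007), 16--34.

\bibitem{ful} W. Fulton, \emph{Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem{kas-pow} E. Kastis and S. C. Power, The first-order flexibility of a crystal framework, arXiv:1802.00980.

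\bibitem{kks} K. Kaveh, A. Khovanskii and H. Spink, Vector-valued Laurent polynomial equations, toric vector bundles and matroids, arXiv:2507.09793.

\bibitem{kit-pow} D. Kitson and S. C. Power, The rigidity of infinite graphs, arXiv:1310.1860.

\bibitem{lam} G. Laman, On graphs and rigidity of plane skeletal structures, J. Engrg. Math. 4 (1970), 331--340.

\bibitem{mal-the-1} J. Malestein and L. Theran, Generic combinatorial rigidity of periodic frameworks, Adv. Math. 233 (2013), 291--331.

\bibitem{mal-the-2} J. Malestein and L. Theran, Ultrarigid periodic frameworks, arXiv:1404.2319.

\bibitem{ros} E. Ross, Inductive constructions for frameworks on a two-dimensional fixed torus, Discrete Comput. Geom. 54 (2015), 78--109.

\bibitem{sar-roc} A. Saremi and D. Z. Rocklin, Controlling the deformation of metamaterials: corner modes via topology, arXiv:1803.00990.

\bibitem{whi} W. Whiteley, Some matroids from discrete applied geometry, Contemp. Math. 197 (1996), 171--311.

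\end{thebibliography}

\end{document}
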